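\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\Mat}{{\sf Mat}}
\newcommand{\PMod}{{\sf PMod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Aa}{\mathcal{A}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{A fundamental theorem for partial comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

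\begin{abstract}
We show that finitely generated partial comodules over a Hopf algebra $H$ are noetherian whenever $H$ is pointed or finite over a central Hopf subalgebra. If such an $H$ is involutory and the characteristic is zero, they are finite dimensional. Pointed Hopf domains have only global partial comodules. If $H$ has dimension $n\ge 3$, then $(H^*)_{par}$ is a noetherian PI algebra, its simple modules have dimension at most $n-1$, and this bound is attained exactly when $H$ is semisimple.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A partial representation of a group lets each element act by an isomorphism between two subspaces, rather than by an automorphism of the whole space \cite{DEP}. The notion was carried over to Hopf algebras in \cite{ABV}, where partial $H$-modules were identified with the modules over an algebra $H_{par}$. Algebraic groups and quantum groups require the dual notion of partial comodule, introduced in \cite{coreps}.

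In the dual setting a basic tool is lost. A finitely generated comodule is finite dimensional, but a finitely generated partial comodule need not be, even over Sweedler's four dimensional Hopf algebra \cite{coreps}. Hopf algebras for which this does not happen are called \emph{regular}. Batista, Hautekiet and Vercruysse \cite{BHV} proved that partial comodules always form a Grothendieck category $\PMod^H$, comonadic over vector spaces, in which finitely generated objects have countable dimension. They conjectured that finite dimensional cosemisimple Hopf algebras are regular, and they expected the same for coordinate algebras of linear algebraic groups in characteristic zero. Later work constructs simple partial comodules \cite{BHSV}, and studies partial modules over connected Hopf algebras \cite{FHN} and over pointed ones with finitely many grouplikes \cite{NAB}. Two questions remain: what replaces the fundamental theorem of comodules, and which Hopf algebras are regular?

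Our first aim is to answer the first question for two large classes. If $H$ is pointed, or finite over a central Hopf subalgebra, then \emph{every finitely generated partial $H$-comodule is noetherian} (Theorem~\ref{th:noeth}). This covers all finite dimensional Hopf algebras, all cocommutative ones, coordinate algebras of algebraic groups, quantized enveloping algebras, and quantized coordinate algebras at roots of unity of odd order. There is no assumption on the characteristic and no semisimplicity hypothesis.

Section~\ref{se:regular} concerns the second question. In characteristic zero, \emph{a Hopf algebra in either class is regular as soon as $S^2=\mathrm{id}$} (Theorem~\ref{th:invol}). The conjecture of \cite{BHV} in characteristic zero and the expectation about algebraic groups are special cases, and the theorem also applies to every cocommutative Hopf algebra. Moreover, \emph{over a pointed Hopf domain every partial comodule is global} (Theorem~\ref{th:domain}). This is a counterpart, for $U(\mathfrak g)$ and $U_q(\mathfrak g)$, of the theorem on connected algebraic groups in \cite{BHV}.

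In Section~\ref{se:finite} we treat an arbitrary Hopf algebra $H$ of finite dimension $n$. The algebra $(H^*)_{par}$ is often infinite dimensional, but it is always noetherian and satisfies a polynomial identity (Theorem~\ref{th:P}). For $n\geq3$, \emph{every simple partial comodule has dimension at most $n-1$, and one of dimension $n-1$ exists if and only if $H$ is semisimple} (Theorem~\ref{th:bound}). Regularity is equivalent to having finitely many simple partial comodules, and it depends only on the tensor category of $H$-modules (Theorem~\ref{th:criterion}). In characteristic zero it is equivalent to semisimplicity for pointed and for triangular $H$ (Corollary~\ref{cor:converse}).

All of this rests on the reduction made in Section~\ref{se:reduction}. A finitely generated partial comodule is a finitely generated module over an affine comodule algebra generated by one central idempotent, and in that algebra every one-sided ideal which is a subcomodule is two-sided. The algebra is a truncated dual form of the base algebra $A_{par}$ of \cite{ABV}. Several ideas come from earlier work. The passage to Hopf modules follows the dilations of \cite{ABV2} and the construction of \cite{BHSV}. The commutation rule \eqref{eq:qcomm} is quantum commutativity in the sense of \cite{CW}, and we obtain a polynomial identity from it by counting as in \cite{Regev}. Lemma~\ref{le:normal} is close to Eryashkin's results on central invariants of PI algebras, surveyed in \cite{Skr}. For related finiteness theorems in symmetric tensor categories, see \cite{Cou}.

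\subsection*{Notational conventions}
The field $k$ is algebraically closed, and $H$ is a Hopf algebra over $k$ with bijective antipode $S$. We write $h\ad x=h_{(1)}xS(h_{(2)})$ for the adjoint action. We call $H$ \emph{involutory} if $S^2=\mathrm{id}$. We say that $H$ is \emph{finite over a central Hopf subalgebra} if it is a finitely generated module over a central Hopf subalgebra which is an affine algebra.

Comodules are right comodules. The coaction of a comodule algebra is written $\delta(a)=a_{(0)}\ot a_{(1)}$, and the \emph{coefficients} of $\delta(a)$ are the elements $a_{(0)}\varphi(a_{(1)})$ with $\varphi\in H^*$. A one-sided or two-sided ideal is \emph{costable} if it is a subcomodule.

We use the following facts on PI algebras, from \cite[Chapter 13]{MR}. A prime PI algebra embeds as an $F$-spanning subalgebra in some $\Mat_d(F)$, with $F\supseteq k$ algebraically closed. Each $\Mat_d(F)$ has a multilinear central polynomial with integer coefficients. An affine PI algebra has finite dimensional simple modules and a nil Jacobson radical. A ring which is a finitely generated module over a PI subring is PI.

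\section{From partial comodules to comodule algebras}\label{se:reduction}

\subsection{The idempotent of a partial comodule}
For a vector space $M$, we identify $\Hom(M,M\ot H^{\ot r})$ with the endomorphism algebra of the right $H^{\ot r}$-module $M\ot H^{\ot r}$. It contains $\End(M)\ot H^{\ot r}$ as a subalgebra. For $f:M\to M\ot H$, put $f^S=(M\ot S)f$ and $f_\varphi=(M\ot\varphi)f$, where $\varphi\in H^*$. Let $f_{12}$, $f_{13}$, $f_\Delta$ be obtained from $f$ by composing with $h\mapsto h\ot1$, $h\mapsto 1\ot h$ and $\Delta$ respectively. These three assignments are multiplicative. In this notation the definition of \cite{coreps} reads as follows.

\begin{definition}
Let $\rho:M\to M\ot H$ be linear with $(M\ot\epsilon)\rho=\mathrm{id}$. Put $E=\rho\rho^S$ and write $\rho_{12}\rho_{13}(m)=(\rho\ot H)\rho(m)=m'\ot a\ot b$, summation understood. Then $(M,\rho)$ is a \emph{partial comodule} if, for all $m\in M$,
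\begin{align}
\rho_{12}E_{13}(m)&=m'\ot a_{(1)}\ot a_{(2)}S(b),\tag{PCM2}\label{PCM2}\\
E_{12}\rho_{13}(m)&=m'\ot aS(b_{(1)})\ot b_{(2)}.\tag{PCM3}\label{PCM3}
\end{align}
It is \emph{global} if it is a comodule, and \emph{finitely generated} if some finite subset lies in no proper partial subcomodule.
\end{definition}

The following identities are dual to identities for partial modules in \cite{ABV}.

\begin{lemma}\label{le:identities}
In every partial comodule,
\begin{enumerate}[(a)]
\item $\rho_{12}\rho_{13}=E_{12}\rho_\Delta$;
\item $\rho_{12}E_{13}=E_\Delta\rho_{12}$;
\item $E^2=E$ and $E_{12}E_\Delta=E_\Delta E_{12}$.
\end{enumerate}
In particular, $M$ is global if $E=\mathrm{id}\ot1$.
\end{lemma}

\begin{proof}
We apply linear maps to the last two tensor factors of the axioms. Applying $h\ot l\mapsto(h\ot1)\Delta(l)$ to \eqref{PCM3} gives (a). Applying $h\ot l\mapsto\Delta(h)(l\ot1)$ to \eqref{PCM3} gives $E_\Delta\rho_{12}(m)=m'\ot a_{(1)}\ot a_{(2)}S(b)$, which is (b) by \eqref{PCM2}. Applying the multiplication to \eqref{PCM3} gives $E\rho=\rho$, hence $E^2=E$.

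Now apply $h\ot l\mapsto(S(h)\ot1)\Delta(l)$ to \eqref{PCM2} and $h\ot l\mapsto S(l)\ot h$ to \eqref{PCM3}. This gives
\[\rho^S_{12}E_\Delta(m)=m'\ot S(b_{(2)})\ot aS(b_{(1)})=E_{13}\rho^S_{12}(m).\]
Together with (b), we obtain
\[E_\Delta E_{12}=E_\Delta\rho_{12}\rho_{12}^S=\rho_{12}E_{13}\rho_{12}^S=E_{12}E_\Delta.\qedhere\]
\end{proof}

\subsection{The universal comodule algebra}
Let $U\subseteq H$ be a finite dimensional left coideal, so that $\Delta(U)\subseteq H\ot U$. Choose a basis $u_1,\dots,u_r$ of $U$.

\begin{definition}
The algebra $B_U$ has generators $w_1,\dots,w_r$, subject to the relations
\begin{equation}\label{eq:X}
X^2=X,\qquad X_{12}X_\Delta=X_\Delta X_{12},\qquad\text{where }X=\sum_iw_i\ot u_i.
\end{equation}
We write $W$ for the span of the $w_i$, and $e=\sum_i\epsilon(u_i)w_i$.
\end{definition}

Applying $\Delta$ to the first $H$-factor of \eqref{eq:X} shows that $X_\Delta\in(B_U\ot H)\ot U$ satisfies the same relations. Hence $(\delta\ot H)X=X_\Delta$ defines a comodule algebra structure on $B_U$. Applying $\epsilon$ instead shows that $e$ is a central idempotent. We have $\delta(e)=X$, so $W$ is the space of coefficients of $\delta(e)$.

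Conversely, let $c$ be a central idempotent in a comodule algebra $R$, with $\delta(c)\in R\ot U$. Then $\delta(c)$ satisfies \eqref{eq:X}, so there is a unique comodule algebra map $B_U\to R$ sending $e$ to $c$.

\begin{proposition}\label{pr:fg}
Let $M$ be a finitely generated partial comodule. Then $E\in\End(M)\ot U$ for some finite dimensional left coideal $U$. For every such $U$, the assignment $X\mapsto E$ makes $M$ a finitely generated $B_U$-module on which $e$ acts as the identity. Every partial subcomodule is a $B_U$-submodule.
\end{proposition}

\begin{proof}
Let $\Aa\subseteq\End(M)$ be the algebra generated by all $E_\varphi$. It preserves partial subcomodules. Let $M_1$ be the span of the $\rho_\varphi(m)$, where $\varphi\in H^*$ and $m$ runs through a finite generating set. This space is finite dimensional and contains the generators. Put
\[M'=\{m\in M\mid\rho(m)\in\Aa M_1\ot H\}.\]
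By Lemma~\ref{le:identities}(a), $M'$ contains $M_1$, and by (b) it is stable under $\Aa$. So $\Aa M_1$ is a partial subcomodule, and $M=\Aa M_1$.

For a left coideal $U$, put $M_U=\{m\mid E(m)\in M\ot U\}$. We claim that $M_U$ is stable under $\Aa$. Take $m\in M_U$, write $E(m)=\sum_im_i\ot h_i$ with the $h_i$ linearly independent, and write $E(m_i)=m_i'\ot u$, summation understood. By (c),
\[\sum_im_i'\ot u_{(1)}h_i\ot u_{(2)}=E_\Delta E_{12}(m)=E_{12}E_\Delta(m)\in M\ot H\ot U.\]
The map $h\ot l\mapsto S^{-1}(l_{(1)})h\ot l_{(2)}$ preserves $H\ot U$. Applying it gives $\sum_im_i'\ot h_i\ot u\in M\ot H\ot U$. Hence each $m_i$ lies in $M_U$, as claimed.

Choose a finite dimensional $U$ with $M_1\subseteq M_U$. Then $M_U=M$, so $E\in\End(M)\ot U$. By (c), $E$ satisfies \eqref{eq:X}. The resulting image of $B_U$ in $\End(M)$ is $\Aa$, and $e$ acts as $E_\epsilon=\mathrm{id}$.
\end{proof}

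Filter $B_U$ by the subcomodules $(k+W)^j$. Then $\gr B_U$ is a connected graded comodule algebra generated in degree one. The class $\bar e$ of $e$ in degree one is central and satisfies
\[\bar e^{\,2}=0,\]
and the coefficients of $\delta(\bar e)$ span the degree one part.

\subsection{Commutation rules}\label{se:comm}
Fix a central Hopf subalgebra $Z\subseteq H$, possibly $Z=k$, and put $\Hb=H/Z^+H$. The adjoint action factors through $\Hb$, and every $H$-comodule is an $\Hb$-comodule.

\begin{lemma}\label{le:N}
Let $R$ be $B_U$ or $\gr B_U$, let $F\supseteq k$ be a field, and let $A$ be a quotient of $F\ot R$ by an $\Hb$-costable ideal. Then $AY=YA$ for every $\Hb$-subcomodule $Y\subseteq A$. In particular, $\Hb$-costable one-sided ideals of $A$ are two-sided.
\end{lemma}

\begin{proof}
By taking preimages we may assume $A=F\ot R$. Let $c$ be $e$ or $\bar e$. Since $c$ is central, $\delta(c)$ commutes with $\delta(b)$ for all $b\in A$. Therefore
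\begin{align}
c_{(0)}b\ot c_{(1)}&=c_{(0)}b_{(0)}\ot c_{(1)}b_{(1)}S(b_{(2)})=b_{(0)}c_{(0)}\ot b_{(1)}\ad c_{(1)},\label{eq:left}\\
bc_{(0)}\ot c_{(1)}&=b_{(0)}c_{(0)}\ot S^{-1}(b_{(2)})b_{(1)}c_{(1)}=c_{(0)}b_{(0)}\ot S^{-1}(b_{(1)})\ad c_{(1)}.\notag
\end{align}
The right hand sides only involve the $\Hb$-coaction on $b$. So the space $C$ of coefficients of $\delta(c)$ satisfies $CY=YC$. As $C$ generates $A$ over $F$, the lemma follows.
\end{proof}

If $\Hb$ is finite dimensional, then $H\ad U$ is again a finite dimensional left coideal, because $\Delta(h\ad x)=h_{(1)}x_{(1)}S(h_{(3)})\ot h_{(2)}\ad x_{(2)}$. \emph{In this case we always enlarge $U$ so that $H\ad U=U$.}

\begin{proposition}\label{pr:PI}
Suppose that $\Hb$ is finite dimensional. Then $B_U$ is a right $\Hb$-module algebra, with
\begin{equation}\label{eq:qcomm}
(e_{(0)}\ract h)\ot e_{(1)}=e_{(0)}\ot h\ad e_{(1)},\qquad ab=b_{(0)}(a\ract b_{(1)})
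\end{equation}
for all $h\in\Hb$ and $a,b\in B_U$. Both $B_U$ and $\gr B_U$ are PI algebras.
\end{proposition}

\begin{proof}
Let $H$ act on $H\ot H$ by $h\ad\xi=\Delta(h_{(1)})\,\xi\,\Delta(S(h_{(2)}))$. This makes $H\ot H$ a module algebra, and the maps $\Delta$ and $x\mapsto x\ot1$ from $H$ are $H$-linear. Consequently $h\mapsto e_{(0)}\ot h\ad e_{(1)}$, viewed as an element of $\Hom(\Hb,B_U)\ot U$, satisfies \eqref{eq:X} for the convolution product. We get an algebra map $B_U\to\Hom(\Hb,B_U)$, written $b\mapsto(h\mapsto b\ract h)$.

The identity $(a\ract h)\ract l=a\ract hl$ is immediate for $a\in W$. The second identity of \eqref{eq:qcomm} holds for $a\in W$ by \eqref{eq:left}. Both extend to products of generators.

Let $h_1,\dots,h_n$ be a basis of $\Hb$, with dual basis $\varphi_1,\dots,\varphi_n$, and put $\varphi\cdot b=b_{(0)}\varphi(b_{(1)})$. Then $ab=\sum_s(\varphi_s\cdot b)(a\ract h_s)$. In a product of factors $x_i\ract l_i$, $1\le i\le m$, taken in any order, use this rule to move the factor containing $x_1$ to the front. The remaining factors are only acted on by $\ract$, so we can continue with $x_2$, and so on. Thus each of the $m!$ multilinear functions $x_{\sigma(1)}\cdots x_{\sigma(m)}$ on $B_U$ is a linear combination of the $n^{2m}$ functions
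\[\big(\varphi_{s_1}\cdot(x_1\ract h_{t_1})\big)\cdots\big(\varphi_{s_m}\cdot(x_m\ract h_{t_m})\big).\]
For large $m$ we have $m!>n^{2m}$, so $B_U$ satisfies a multilinear identity. This identity passes to $\gr B_U$.
\end{proof}

\section{Finitely generated partial comodules are noetherian}

\subsection{Normal elements}
In this section we keep the notation of Subsection~\ref{se:comm}, and ``costable'' refers to $\Hb$. We need the following known result. It follows from the main theorem of \cite{CSZ}, applied to the category of comodules; compare also \cite{SvO}.

\begin{theorem}\label{th:simple}
Let $Q\neq0$ be a finite dimensional comodule algebra over a finite dimensional Hopf algebra. If the product of any two non-zero costable ideals of $Q$ is non-zero, then $0$ and $Q$ are its only costable ideals.
\end{theorem}

\begin{lemma}\label{le:normal}
Suppose that $\Hb$ is pointed or finite dimensional. Let $A$ be a quotient of $\gr B_U$ by a graded costable ideal. Assume that $A_+\neq0$ and that the product of any two non-zero graded costable ideals of $A$ is non-zero. Then some non-zero homogeneous element $z\in A_+$ spans an $\Hb$-subcomodule.
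\end{lemma}

\begin{proof}
If $\Hb$ is pointed, take any simple subcomodule of $A_1$. Suppose that $\Hb$ is finite dimensional, so that $A$ is PI.

The \emph{core} of an ideal $I$ is $\delta^{-1}(I\ot\Hb)$, the largest costable ideal contained in $I$. By Zorn's lemma there is a graded ideal $\mathfrak p$ which is maximal among graded ideals with zero core. Graded ideals $I,J\supsetneq\mathfrak p$ have non-zero cores, whose product is non-zero and costable. So $IJ\not\subseteq\mathfrak p$. Hence $\mathfrak p$ is graded prime, and therefore prime.

Embed $A/\mathfrak p$ as a spanning subalgebra in $\Mat_d(F)$, with $F$ algebraically closed. Since $\mathfrak p$ has zero core, the coaction induces an injective comodule algebra map $A\to\Mat_d(F)\ot\Hb$. Let $Q$ be the $F$-span of its image. The map $\mathrm{id}\ot\epsilon:Q\to\Mat_d(F)$ is surjective and kills no non-zero subcomodule. It therefore maps every non-zero costable ideal onto $\Mat_d(F)$. So Theorem~\ref{th:simple} applies to $Q$, over the field $F$.

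By Lemma~\ref{le:N}, $Q$ has no costable left ideals other than $0$ and $Q$. In other words, it is a simple $Q\#\Hb^*$-module. By Burnside's theorem, the image of $A\#\Hb^*$ spans $\End_F(Q)$ over $F$. The image of the ideal $A_+\#\Hb^*$ spans a non-zero ideal, so it spans $\End_F(Q)$ as well.

Let $f$ be a multilinear central polynomial for $\End_F(Q)$. By multilinearity there are homogeneous $r_1,\dots,r_s\in A_+\#\Hb^*$ such that $f(r_1,\dots,r_s)$ acts on $Q$ as a non-zero scalar. Then $z=f(r_1,\dots,r_s)\cdot1$ is a homogeneous element of $A_+$. Its image in $Q$ is a non-zero scalar, so $z$ is non-zero and coinvariant.
\end{proof}

\subsection{The fundamental theorem}

\begin{theorem}\label{th:noeth}
Suppose that $H/Z^+H$ is pointed or finite dimensional for some central Hopf subalgebra $Z$. This holds in particular if $H$ is pointed or finite over a central Hopf subalgebra. Then $B_U$ and $\gr B_U$ are left noetherian, and every finitely generated partial $H$-comodule is noetherian. Thus $\PMod^H$ is locally noetherian.
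\end{theorem}

\begin{proof}
By Proposition~\ref{pr:fg} and the usual filtration argument, it suffices to prove that $\gr B_U$ is left noetherian. Let $\mathcal S$ be the set of graded costable ideals $I$ for which $(\gr B_U)/I$ is not left noetherian. Suppose that $\mathcal S$ is not empty.

A connected graded left noetherian algebra is finitely presented, because $\mathrm{Tor}_1(k,k)$ and $\mathrm{Tor}_2(k,k)$ are finite dimensional. So a graded costable ideal outside $\mathcal S$ is finitely generated as a two-sided ideal. It follows that $\mathcal S$ is closed under unions of chains. Let $A$ be the quotient by a maximal element of $\mathcal S$.

Let $J$ be a non-zero graded costable ideal of $A$. Then $A/J$ is left noetherian, and $J=AYA$ for a finite dimensional subcomodule $Y$. By Lemma~\ref{le:N}, $J=AY$ is a finitely generated left ideal. If $J'J=0$ for another such ideal $J'$, then $J$ is a finitely generated $A/J'$-module. Both $J$ and $A/J$ would then be noetherian left $A$-modules, which is impossible.

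So Lemma~\ref{le:normal} provides an element $z$. By Lemma~\ref{le:N}, $zA=Az$ is a non-zero graded costable ideal, and hence $A/zA$ is left noetherian. A connected graded algebra which is left noetherian modulo a homogeneous normal element of positive degree is left noetherian \cite[Lemma 8.2]{ATV}. This contradicts the choice of $A$.
\end{proof}

\begin{example}
Over Sweedler's Hopf algebra, the polynomial ring $k[t]$ is a cyclic partial comodule whose partial subcomodules are the ideals \cite[Section 1.3]{BHV}. So ``noetherian'' cannot be replaced by ``of finite length'' in Theorem~\ref{th:noeth}.
\end{example}

\section{Regularity}\label{se:regular}

Recall that $H$ is regular if each partial comodule is the sum of its finite dimensional partial subcomodules. By Proposition~\ref{pr:fg}, this holds whenever $\gr B_U$ is finite dimensional for all sufficiently large $U$.

\subsection{Pointed Hopf algebras}
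In this subsection $H$ is pointed and $Z=k$.

\begin{proposition}\label{pr:Q}
If $\gr B_U$ is infinite dimensional, then there is a finite dimensional, non-semisimple $H$-comodule algebra $Q$ whose only costable left ideals are $0$ and $Q$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:noeth}, $\gr B_U$ has an infinite dimensional graded quotient comodule algebra $A$ in which every non-zero graded costable ideal has finite codimension. A product of two such ideals is non-zero.

Choose $0\ne z\in A_1$ with $\delta(z)=z\ot g$, where $g$ is grouplike. By Lemma~\ref{le:N}, $zA=Az$. The left and right annihilators of $z$ are graded and costable, so they are two-sided ideals. They annihilate $zA$ on one side, and hence they vanish. We can therefore form the graded algebra $L=A[z^{-1}]$. The coaction extends to $L$, because $z\ot g$ is invertible.

Put $Q=L_0$. Since $A/zA$ is finite dimensional, $A_{j+1}=A_jz$ for large $j$. So $Q=A_jz^{-j}$ for large $j$, and $Q$ is finite dimensional. Let $Y\subseteq Q$ be a non-zero subcomodule. Then $AYz^j$ is a non-zero graded costable ideal of $A$, so it contains some $z^m$ with $m\ge j$. Thus
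\[z^m\in A_{m-j}Yz^j\subseteq z^{m-j}QYz^j,\]
which gives $QY=Q$.

Finally, $\bar e\neq0$ in $A$, because the coefficients of $\delta(\bar e)$ span $A_1$. Since $\bar e$ is central and $\bar e^{\,2}=0$, the space $\bar eL_{-1}$ is an ideal of $Q$ with square zero. It contains $\bar ez^{-1}\neq0$.
\end{proof}

\begin{theorem}\label{th:domain}
Let $H$ be a pointed Hopf algebra whose only finite dimensional right coideal subalgebra is $k$, for instance a pointed Hopf domain. Then every partial $H$-comodule is global.
\end{theorem}

\begin{proof}
We first show that a finite dimensional comodule algebra $Q\ne0$, with no costable left ideals other than $0$ and $Q$, equals $k$. Any $u\ne0$ with $\delta(u)=u\ot g$ satisfies $Qu=Q$, so it is invertible. The grouplikes $g$ arising in this way form a finite group, which is trivial by hypothesis. The coinvariants form a finite dimensional division algebra, hence equal $k$. So the socle of the comodule $Q$ is $k1$.

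If $Q\ne k$, there is $y\notin k1$ with $\delta(y)=y\ot g+1\ot x$ for some $g,x\in H$. Then $k[y]$ is a commutative comodule subalgebra. For a character $\chi$ of $k[y]$, the map $(\chi\ot H)\delta:k[y]\to H$ is a comodule algebra map. Its image is $k$ by hypothesis. Its kernel is thus a non-zero subcomodule not containing $1$, a contradiction.

By Proposition~\ref{pr:Q}, $B=B_U$ is therefore finite dimensional. Take a maximal chain of costable left ideals of $B$. Each factor $N$ of this chain is generated by a vector $v$ spanning a subcomodule. The annihilator $\mathfrak m$ of $v$ is a maximal costable left ideal, and it is two-sided by Lemma~\ref{le:N}. By the first part, $B/\mathfrak m=k$.

The intersection $J$ of these ideals $\mathfrak m$ kills every factor, so it is nilpotent. The element $d=X-e\ot1$ lies in $J\ot H$, so it is nilpotent too. But $d$ is a difference of commuting idempotents, so $d^3=d$. Hence $d=0$. By Proposition~\ref{pr:fg}, $E=\mathrm{id}\ot1$ on every finitely generated partial comodule, and Lemma~\ref{le:identities} concludes the proof.
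\end{proof}

\begin{example}
The theorem applies to $U(\mathfrak g)$ in any characteristic, to $U_q(\mathfrak g)$, and to the group algebra of any torsion-free group.
\end{example}

\subsection{Involutory Hopf algebras}
We use the following theorem of Linchenko \cite{Lin}, in the form proved by Gordienko \cite{Gor}.

\begin{theorem}\label{th:radical}
In characteristic zero, the Jacobson radical of a finite dimensional comodule algebra over an involutory Hopf algebra is costable.
\end{theorem}

\begin{theorem}\label{th:invol}
Let $H$ be an involutory Hopf algebra in characteristic zero. If $H$ is pointed, or finite over a central Hopf subalgebra, then $H$ is regular.
\end{theorem}

\begin{proof}
In the pointed case, Theorem~\ref{th:radical} rules out the algebra $Q$ of Proposition~\ref{pr:Q}.

Suppose that $H$ is finite over the central Hopf subalgebra $Z$, and put $A=\gr B_U$. This algebra is affine, left noetherian and PI. Its simple modules are therefore finite dimensional, and its Jacobson radical is nilpotent. It suffices to show that $A_1$ kills every simple $A$-module $T$.

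Let $Q$ be the image of the map $A\to\End(T)\ot\Hb$ induced by the coaction. The radical of $Q$ is killed by $\mathrm{id}\ot\epsilon$, since $T$ is simple. It is a subcomodule by Theorem~\ref{th:radical}, so it is zero. Hence for every $\Hb$-module $V'$ the $A$-module $T\ot V'$, with action through $\delta$, is semisimple.

Let $\mathfrak m$ be a maximal ideal of $Z$ and put $V=H/\mathfrak mH$. This is a finite dimensional $H$-module, and $Z$ acts on $V\ot V^*$ through the counit. So $T\ot V\ot V^*$ is semisimple. We deduce that $N=T\ot V$ is semisimple, by Serre's partial trace argument \cite{Serre}. Given a submodule $N'\subseteq N$, choose an $A$-linear projection $p:N\ot V^*\to N'\ot V^*$. Because $S^2=\mathrm{id}$, the canonical maps $k\to V^*\ot V\to k$ are both $H$-linear. So the composite
\[N\longrightarrow N\ot V^*\ot V\xrightarrow{\,p\ot V\,}N'\ot V^*\ot V\longrightarrow N'\]
is $A$-linear. On $N'$ it is multiplication by $\dim V$, and hence $N'$ is a direct summand.

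The central nilpotent element $\bar e$ acts as zero on every semisimple module. Thus the image of $\delta(\bar e)$ in $\End(T)\ot H$ lies in $\End(T)\ot\mathfrak mH$, for every $\mathfrak m$. Now $Z$ is reduced by Cartier's theorem. Moreover $H$ is flat over $Z$, as is any noetherian Hopf algebra over a central Hopf subalgebra \cite{Sch}, so it is projective over $Z$. Hence $\bigcap_{\mathfrak m}\mathfrak mH=0$. We conclude that the coefficients of $\delta(\bar e)$, which span $A_1$, kill $T$.
\end{proof}

\begin{corollary}\label{cor:invol}
In characteristic zero, the following Hopf algebras are regular: all cocommutative ones, coordinate algebras of linear algebraic groups, and finite dimensional cosemisimple ones.
\end{corollary}

\begin{proof}
All of them are involutory, the last by \cite{LR}. The first are pointed. For the second take $Z=H$, and for the third take $Z=k$.
\end{proof}

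\section{The finite dimensional case}\label{se:finite}

In this section $H$ has finite dimension $n$. We take $Z=k$ and $U=H$, and we write $B=B_H$ and $P=(H^*)_{par}$.

\subsection{The partial Hopf algebra}
Partial $H$-comodules are the same as left $P$-modules, the generator $[\varphi]$ acting by $\rho_\varphi$ \cite[Theorem 4.14]{coreps}. Furthermore, $H$ is regular if and only if $P$ is finite dimensional \cite[Section 1.4]{BHV}.

The operator $E_\varphi$ is the action of $[\varphi_{(1)}][S(\varphi_{(2)})]$, and these elements generate a subalgebra $A_{par}\subseteq P$. Apply Proposition~\ref{pr:fg} to $M=P$. We find that $P$ is a finitely generated left $A_{par}$-module, and we obtain a surjection $B\to A_{par}$ through which $B$ acts on all partial comodules.

\begin{theorem}\label{th:P}
The algebra $P$ is a left and right noetherian PI algebra. Every simple partial comodule is finite dimensional. In a finitely generated partial comodule, the partial subcomodules of finite codimension have zero intersection.
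\end{theorem}

\begin{proof}
By Proposition~\ref{pr:PI} and Theorem~\ref{th:noeth}, $A_{par}$ is left noetherian and PI, and hence so is $P$. The assignment $[\varphi]\mapsto[S(\varphi)]$ defines a surjective anti-endomorphism of $P$, by the equivalent form of the axioms in \cite[Lemma 3.3]{coreps}. So $P$ is also right noetherian. Since $P$ is affine, its simple modules are finite dimensional.

Let $M$ be finitely generated and $0\ne m\in M$. Choose a submodule $M'$ maximal with respect to $m\notin M'$. Then $M/M'$ is a finitely generated essential extension of a simple module. Over a fully bounded noetherian ring, and in particular over a noetherian PI ring, such a module has finite length \cite{Jat}. So $M'$ has finite codimension.
\end{proof}

\subsection{Simple partial comodules}
A \emph{Hopf module} over $B$ is a left $B$-module and right $H$-comodule $N$ with $\delta(bv)=\delta(b)\delta(v)$. Equivalently, it is a $B\#H^*$-module.

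\begin{lemma}\label{le:hopf}
Let $N$ be a Hopf module. Then $eN$ is a partial comodule with $\rho(m)=em_{(0)}\ot m_{(1)}$, and the two actions of $B$ on $eN$ agree. If $N$ is simple and $eN\ne0$, then $eN$ is simple. Every simple partial comodule arises in this way from a finite dimensional simple $N$.
\end{lemma}

\begin{proof}
For $m\in eN$ we have $(\rho\ot H)\rho(m)=ee_{(0)}m_{(0)}\ot e_{(1)}m_{(1)}\ot m_{(2)}$, whence $E(m)=e_{(0)}m\ot e_{(1)}$. Both sides of \eqref{PCM2} then equal $ee_{(0)}m_{(0)}\ot e_{(1)}m_{(1)}\ot e_{(2)}$, and both sides of \eqref{PCM3} equal $ee_{(0)}m_{(0)}\ot e_{(1)}\ot m_{(1)}$. This proves the first statement.

A partial subcomodule $M'\subseteq eN$ is stable under $B$. So $H^*M'$ is a Hopf submodule, and $eH^*M'=M'$. This proves the second statement.

Let $M$ be a simple partial comodule. Make $M\ot H$ a Hopf module, with coaction $M\ot\Delta$ and with $B$ acting through $\delta$. By Lemma~\ref{le:identities}(b), the injection $\rho:M\to M\ot H$ is $B$-linear, so its image lies in $e(M\ot H)$. By (a), it is a morphism of partial comodules. Thus $N=H^*\rho(M)$ is a finite dimensional Hopf module with $eN=\rho(M)$.

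Let $N'\subseteq N$ be a non-zero Hopf submodule. The map $M\ot\epsilon$ is $B$-linear and does not vanish on $N'$, and $e$ acts as the identity on $M$. So $eN'\ne0$. Hence $eN'=\rho(M)$, and $N'=N$.
\end{proof}

\begin{theorem}\label{th:bound}
Let $n\ge3$. Every simple partial $H$-comodule has dimension at most $n-1$. There is one of dimension $n-1$ if and only if $H$ is semisimple.
\end{theorem}

\begin{proof}
Write a simple partial comodule as $M=eN$, with $N$ simple and finite dimensional, and put $Q=B/\Ann_B(N)$. This is a finite dimensional comodule algebra, and $IN=N$ for each non-zero costable ideal $I$ of $Q$. By Theorem~\ref{th:simple} and Lemma~\ref{le:N}, $Q$ is a simple $Q\#H^*$-module. Burnside's theorem, applied to $Q$ and to $N$, gives
\[(\dim Q)^2\le n\dim Q,\qquad(\dim N)^2\le n\dim Q.\]
Hence $\dim Q\le n$ and $\dim N\le n$. If $eN=N$, then $e=1$ in $Q$, so $Q=k$ and $\dim M\le\sqrt n<n-1$. Otherwise $\dim M\le\dim N-1\le n-1$.

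Suppose that $\dim M=n-1$. Then $\dim N=\dim Q=n$, so $Q\#H^*\cong\End(N)$ is a simple algebra and $Q\cong N$ as Hopf modules. Thus $(1-e)Q$ is one-dimensional, which gives a character $\chi$ of $Q$ with $\chi(1-e)=1$. The comodule algebra map $\theta=(\chi\ot H)\delta:Q\to H$ has a costable kernel, so it is injective and therefore bijective. The element $\Lambda=\theta(1-e)$ spans an ideal of $H$ and has $\epsilon(\Lambda)=1$. So $\Lambda$ is a normalized integral, and $H$ is semisimple.

Conversely, let $H$ be semisimple, with normalized integral $\Lambda$. Then $1-\Lambda$ is a central idempotent, so there is a comodule algebra map $B\to H$ sending $e$ to $1-\Lambda$. It is surjective, because the coefficients of $\Delta(\Lambda)$ span $H$. By the fundamental theorem of Hopf modules, $H$ is a simple Hopf module over $B$. By Lemma~\ref{le:hopf}, $(1-\Lambda)H$ is a simple partial comodule, and it has dimension $n-1$.
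\end{proof}

\subsection{Criteria for regularity}

\begin{theorem}\label{th:criterion}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $H$ is regular;
\item there are finitely many isomorphism classes of simple partial $H$-comodules;
\item $B$ is finite dimensional.
\end{enumerate}
These conditions depend only on the tensor category of $H$-modules. In particular, they are invariant under Drinfeld twists.
\end{theorem}

\begin{proof}
$\underline{(i)\Leftrightarrow(ii)}$. If $P$ is finite dimensional, then (ii) holds. Assume (ii), and let $J$ be the Jacobson radical of $P$. By Theorem~\ref{th:P}, $P/J$ is finite dimensional, $J$ is nilpotent, and each $J^i/J^{i+1}$ is finitely generated. So $P$ is finite dimensional.

$\underline{(i)\Leftrightarrow(iii)}$. If $B$ is finite dimensional, then so is $P$. Conversely, $B$ acts on the partial comodule $eB$ through $A_{par}$. So $eB$ is finite dimensional if $P$ is. The assignment $X\mapsto1-X$ defines an automorphism of $B$ exchanging $e$ and $1-e$, so $(1-e)B$ is finite dimensional too.

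For the last statement we characterize $B$ by a universal property. Applying $\Delta$ to the first identity of \eqref{eq:qcomm} gives
\[\delta(a\ract h)=(a_{(0)}\ract h_{(2)})\ot S(h_{(1)})a_{(1)}h_{(3)}\]
for $a\in W$, and this extends to products. With the second identity of \eqref{eq:qcomm}, it says that $B$ is a commutative algebra in the category of Yetter--Drinfeld modules. That category is the Drinfeld centre of the category of right $H$-modules. The idempotent $e$ is $H$-invariant.

Let $R$ be any commutative algebra in this centre, with an $H$-invariant idempotent $c$. Then $cb=b_{(0)}(c\ract b_{(1)})=bc$ for all $b\in R$. So there is a unique comodule algebra map $B\to R$ sending $e$ to $c$. The Yetter--Drinfeld condition for $c$ gives $(c_{(0)}\ract h)\ot c_{(1)}=c_{(0)}\ot h\ad c_{(1)}$, so this map is $H$-linear. Hence $(B,e)$ is initial among such pairs. Tensor equivalences of module categories preserve this property, and they preserve finite length.
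\end{proof}

\begin{proposition}\label{pr:skew}
Let $k$ have characteristic zero. Suppose that $\Delta(x)=x\ot g+1\ot x$, where $g\in H$ is grouplike and $x\in H$ is not in the span of the grouplikes. Then $H$ is not regular.
\end{proposition}

\begin{proof}
Suppose that $H$ is regular. For $t\in k$ put $y_t=g+tx$. Since $\Delta(y_t)=y_t\ot g+1\ot tx$, the algebra $k[y_t]$ is a commutative right coideal subalgebra. Each idempotent $c\in k[y_t]$ thus gives a map $B\to k[y_t]$ with $e\mapsto c$. Its composite $\chi$ with the counit is a character satisfying $(\chi\ot H)X=c$. As $B$ is finite dimensional, only finitely many idempotents $c$ occur, for all values of $t$ together.

So there are infinitely many $t$ for which $k[y_t]$ has one and the same set of primitive idempotents $c_1,\dots,c_s$. These commute with $g$ and $x$. For those $t$, left multiplication by $y_t$ on $c_iH$ has a single eigenvalue. This is a closed condition on $t$, so it also holds for $y_0=g$. As $g$ has finite order, $gc_i\in kc_i$. Hence $g$ is a linear combination of the $c_i$, and it commutes with $x$.

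Then $g$ and $x$ generate a finite dimensional commutative pointed Hopf algebra. In characteristic zero such a Hopf algebra is cosemisimple, so it is spanned by grouplikes. This contradicts the choice of $x$.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $k$ have characteristic zero. Suppose that $H$ is pointed, or triangular, or that $H^*$ is pointed with an abelian group of grouplikes. Then $H$ is regular if and only if it is semisimple.
\end{corollary}

\begin{proof}
A semisimple $H$ is cosemisimple \cite{LR}, hence regular by Corollary~\ref{cor:invol}. A pointed $H$ which is not a group algebra contains an element $x$ as in Proposition~\ref{pr:skew}, by the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mon}.

In the other two cases $H$ is a Drinfeld twist of a pointed Hopf algebra, so Theorem~\ref{th:criterion} applies. Indeed, a triangular $H$ is a twist of a modified supergroup algebra \cite{EG}, which is pointed. If $H^*$ is pointed with abelian group $G$, then it is a cocycle deformation of its associated graded Hopf algebra $R\#kG$ \cite{AGI}. So $H$ is a twist of $(R\#kG)^*$, which is pointed because $G$ is abelian.
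\end{proof}

\section*{Conclusions and future directions}

For pointed Hopf algebras, and for those finite over a central Hopf subalgebra, the fundamental theorem of comodules survives in the partial setting with ``noetherian'' in place of ``finite dimensional''. In characteristic zero the original form survives when $S^2=\mathrm{id}$.

We have not proved either statement for arbitrary Hopf algebras. The reduction to $B_U$ and Lemma~\ref{le:N} hold in general. What is missing is a substitute for the normal element of Lemma~\ref{le:normal}. Quantized coordinate algebras at a generic parameter are a natural first test.

In the finite dimensional case two points are not settled here. Theorem~\ref{th:invol} relies on traces, so it does not address the conjecture of \cite{BHV} in positive characteristic. In characteristic zero, we do not know whether every regular finite dimensional Hopf algebra is semisimple. By Theorem~\ref{th:criterion} and Proposition~\ref{pr:skew}, no Drinfeld twist of a counterexample could contain a non-trivial skew-primitive element.

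\end{document}
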